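\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Convex approximation of many copies of a quantum state\\ to within a universal factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the approximation of $N$ copies of an unavailable quantum state by arbitrarily correlated mixtures of products of available states. We show that the optimal trace distance is given, to within a factor of five, by a single-copy formula that combines the Bures distance and the trace distance. The factor is the same for every $N$, every dimension and every available set, however small the distance is. In particular, correlations never reduce the error by more than a factor of five, whereas the optimal single-copy weights can be worse than the optimum by a factor of order $\sqrt N$. For the eigenstates of the Pauli matrices we obtain a closed formula, again up to constants, and explicit weights for any product of mixed qubit states. That formula still holds if all entangled stabilizer states are made available.
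\end{abstract}

\maketitle

\section{Introduction}
A laboratory that cannot prepare a state $\rho$ can imitate it by drawing at random from the states $\{\nu_i\}$ that it can prepare. In Ref.~\cite{sacchi} Sacchi formulated the best choice of weights as the minimization
\begin{equation}
D_{\{\nu_i\}}(\rho)=\min_{\{p_i\}}\Big\Vert\rho-\sum_ip_i\nu_i\Big\Vert_1 ,
\end{equation}
and treated the case of a qubit with the six eigenstates of the Pauli matrices. That solution was corrected in Ref.~\cite{liang}. Other sets and figures of merit have since been considered \cite{zhang,zhou,akibue}.

Most experiments consume many copies, and the available states can then be drawn in a correlated way. Reference~\cite{sacchi} ends with the chain
\begin{align}
D_{\{\otimes_k\nu_{i_k}\}}(\rho^{\otimes N})
&\le\min_{\{\sigma_k\}}\Vert\rho^{\otimes N}-\otimes_k\sigma_k\Vert_1\nonumber\\
&\le\Vert\rho^{\otimes N}-\sigma_{\rm opt}^{\otimes N}\Vert_1 ,
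\label{chain}
\end{align}
where each $\sigma_k$ is a mixture of the $\nu_i$ and $\sigma_{\rm opt}$ is optimal for one copy. An example there shows that both inequalities can be strict, and the scaling with $N$ is left open. Work on composite hypothesis testing describes how the distance approaches its maximum \cite{fang,beigi,simpson}, that is, how the imitation eventually fails. The imitation is useful when the distance is small, and there the usual fidelity bounds leave a quadratic gap.

Here we determine the many-copy distance within a factor of five in all cases. The error is essentially that of a two-step procedure. One first moves $\rho$ to an intermediate state $\tau$, paying $\sqrt N$ times the Bures distance, and then moves $\tau$ to an available mixture, paying $N$ times the trace distance. The main point is that no correlated preparation does much better. It follows that the first inequality in Eq.~(\ref{chain}) loses at most a factor of five. We also show that the worst loss in the second is of order $\sqrt N$, and we extend the Pauli distance to any number of qubits.

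The closest earlier results concern two \emph{fixed} product states. He, Myrisiotis, Nie and Wan \cite{he} estimate their trace distance in polynomial time within a factor $4.73$ on either side, a window of about $22$. They charge large local deviations in trace norm and the remaining ones quadratically, and our formula has the same structure. Constant-factor formulas for two classical product measures appear in Refs.~\cite{avital,smirnov}. These works do not treat convex hulls of products, for which one test must succeed against all products at once. For two fixed products our bounds narrow the window to $5$, although we do not analyze bit complexity. In robust statistics, an exact reduction to one least favorable product pair is known for special classes of distributions \cite{huber}. Our result gives such a reduction, up to a constant, for all convex classes, classical or quantum.

When the available states form an orthonormal basis, the problem is that of the trace-distance measure of coherence \cite{sacchi}. The result therefore also determines this measure, within a factor of five, for every product state.

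\section{Convex approximation of many copies}
All systems are finite dimensional. We write
\begin{equation}
T(\rho,\sigma)=\tfrac12\Vert\rho-\sigma\Vert_1,\qquad
f(\rho,\sigma)=\Vert\sqrt\rho\sqrt\sigma\Vert_1
\end{equation}
for the trace distance and the fidelity, and $b=\sqrt{2-2f}$ for the Bures distance. The distances of Ref.~\cite{sacchi} are thus twice ours.

We use the following standard facts \cite{watrous}. The fidelity is jointly concave and is multiplicative on tensor products. The trace distance is jointly convex and is subadditive on tensor products. They are related by
\begin{equation}
1-f\le T\le\sqrt{1-f^2}\le b .
\label{fvg}
\end{equation}
Finally, Alberti's formula \cite{alberti,watrous} reads
\begin{equation}
2f(\rho,\sigma)=\inf_{Z>0}\big(\Tr\rho Z^{-1}+\Tr\sigma Z\big).
\label{alb}
\end{equation}

It costs nothing to allow the $N$ systems to differ, and to allow a set of acceptable targets. For $k=1,\dots,N$, let $R_k$ (targets) and $C_k$ (available mixtures) be nonempty compact convex sets of states of system $k$. The problem of Eq.~(\ref{chain}) has $R_k=\{\rho\}$ and $C_k={\rm conv}\{\nu_i\}$.

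{\bf Definition:} A state $\omega$ of the $N$ systems is \emph{admissible} for $(C_k)$ if, for every $k$ and all rank-one projectors $P_1,\dots,P_{k-1}$ on the preceding systems, the operator
\begin{equation}
\Tr_{\neq k}[(P_1\otimes\cdots\otimes P_{k-1}\otimes I)\,\omega]
\end{equation}
is a nonnegative multiple of a state in $C_k$. Admissibility for $(R_k)$ is defined in the same way. We denote by $T_{\rm prod}$ the least trace distance between a product of states of the $R_k$ and a product of states of the $C_k$. We denote by $T_{\rm mix}$ the least distance between mixtures of such products, and by $T_{\rm adm}$ the infimum of the distance between admissible states.

By convexity, mixtures of products are admissible, so that $T_{\rm adm}\le T_{\rm mix}\le T_{\rm prod}$. Admissible states can also be entangled. For example, a two-qubit Werner state of visibility $v>1/3$ is admissible for Bloch balls of radius $v$.

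All three distances are governed by
\begin{equation}
\Lambda=\min\Big\{\Big[\sum_kb(\rho_k,\tau_k)^2\Big]^{1/2}+\sum_kT(\tau_k,\sigma_k)\Big\},
\label{lam}
\end{equation}
where $\rho_k\in R_k$, $\sigma_k\in C_k$, and the $\tau_k$ are arbitrary states.

{\bf Theorem 1:} \emph{For all $N$, all dimensions and all sets $R_k,C_k$,}
\begin{equation}
\tfrac15\min\{1,\Lambda\}\le T_{\rm adm}\le T_{\rm mix}\le T_{\rm prod}\le\min\{1,\Lambda\}.
\label{main}
\end{equation}
\emph{The upper bound is met by the product states that attain the minimum in Eq.~(\ref{lam}). In particular, $T_{\rm prod}\le5\,T_{\rm adm}$.}

Notice that $\Lambda$ is computed from single systems. Since $\sqrt{2H}=\inf_{\kappa>0}(\kappa/2+H/\kappa)$ for $H\ge0$, we have
\begin{equation}
\Lambda=\inf_{\kappa>0}\Big[\frac\kappa2+\frac1\kappa\sum_kh_k(\kappa)\Big],
\label{kap}
\end{equation}
where
\begin{equation}
h_k(\kappa)=\min_{\rho\in R_k,\,\sigma\in C_k,\,\tau}\big[1-f(\rho,\tau)+\kappa T(\tau,\sigma)\big].
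\end{equation}
If the sets are generated by finitely many states, $h_k(\kappa)$ is a semidefinite program on system $k$ alone \cite{watrous}.

The upper bound in Eq.~(\ref{main}) is quickly obtained. With $f_k=f(\rho_k,\tau_k)$, Eq.~(\ref{fvg}) gives
\begin{equation}
T(\otimes_k\rho_k,\otimes_k\tau_k)^2\le1-\prod_kf_k^2\le\sum_k(1-f_k^2),
\label{prodfid}
\end{equation}
which is at most $\sum_kb(\rho_k,\tau_k)^2$. One then adds $T(\otimes_k\tau_k,\otimes_k\sigma_k)\le\sum_kT(\tau_k,\sigma_k)$ by the triangle inequality.

For the lower bound we construct a test. The first lemma supplies one observable for each system. It plays the role of Huber's clipped likelihood ratio \cite{huber}.

{\bf Lemma 1:} \emph{Let $0<\kappa<1/2$. For each $k$ there is an operator $Z_k>0$ whose extreme eigenvalues satisfy $\lambda_-\le1\le\lambda_+\le\lambda_-+2\kappa$, and such that}
\begin{equation}
\Tr\rho Z_k^{-1}+\Tr\sigma Z_k\le2-2h_k(\kappa)
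\label{dual}
\end{equation}
\emph{for all $\rho\in R_k$ and $\sigma\in C_k$.}

{\em Proof.} We drop the index $k$. By Eq.~(\ref{alb}) and the identity $2\kappa T(\tau,\sigma)=\max_{0\le W\le2\kappa I}\Tr(\tau-\sigma)W$,
\begin{equation*}
2-2h=\max_{\rho,\sigma,\tau}\inf_{Z,W}\big[\Tr\rho Z^{-1}+\Tr\tau(Z-W)+\Tr\sigma W\big].
\end{equation*}
The bracket is affine in $(\rho,\sigma,\tau)$, which ranges over a compact convex set, and it is convex and continuous in $(Z,W)$. By the minimax theorem \cite{sion},
\begin{equation*}
2-2h=\inf_{Z,W}\Big[\max_\rho\Tr\rho Z^{-1}+\lambda+\max_\sigma\Tr\sigma W\Big],
\end{equation*}
where $\lambda$ is the largest eigenvalue of $Z-W$.

Given $(Z,W)$, put $Z'=W+\lambda I$. Then $Z'\ge Z>0$, so that $Z'^{-1}\le Z^{-1}$, and the spectrum of $Z'$ has width at most $2\kappa$. Hence the function
\begin{equation}
G(Z')=\max_\rho\Tr\rho Z'^{-1}+\max_\sigma\Tr\sigma Z'
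\end{equation}
has infimum at most $2-2h$ over positive definite operators of spectral width at most $2\kappa$.

If $\lambda_->1$ for such an operator, subtract $sI$ with $s=\lambda_--1$. The second term of $G$ decreases by $s$. The first increases by at most $s$, because $1/(u-s)-1/u\le s$ for $u\ge1+s$. If $\lambda_+<1$, add $sI$ with $s=1-\lambda_+$. The second term increases by $s$. The first decreases by at least $s$, because $1/u-1/(u+s)\ge s$ for $0<u\le1-s$. We may therefore impose $\lambda_-\le1\le\lambda_+$. Since $\kappa<1/2$, the remaining operators form a compact set of positive definite matrices, and the infimum is attained. $\blacksquare$

The second lemma combines the local outcomes. Their plain sum is unbounded, and its variance on the available states is not controlled. We use instead a random walk whose steps shrink near the boundary of $[-1,1]$. The same step rule was used for another purpose in Ref.~\cite{chhl}.

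{\bf Lemma 2:} \emph{Let a measurement produce a record $(o_1,\dots,o_N)$, and let $\xi_k\in[-1,1]$ be a function of $o_k$. Let $\mu_k$ and $v_k$ denote the mean and variance of $\xi_k$ conditional on $o_1,\dots,o_{k-1}$. Suppose that, for constants $\alpha_k\ge0$ and $\gamma>0$, one has almost surely}
\begin{align}
\mu_k&\ge\alpha_k+\gamma v_k&&\text{in the state }\omega,\nonumber\\
\mu_k&\le0&&\text{in the state }\omega'.
\end{align}
\emph{Then, with $J=\sum_k\alpha_k$,}
\begin{equation}
T(\omega,\omega')\ge\frac{J-J^2/(4\gamma)}{2(1+J)} .
\label{test}
\end{equation}

{\em Proof.} Define $Y_0=0$ and
\begin{equation}
Y_k=Y_{k-1}+w_k\xi_k,\qquad w_k=1-|Y_{k-1}| .
\end{equation}
By induction $|Y_k|\le1$, and $w_k\in[0,1]$ depends only on the earlier outcomes. Since $|Y_N|\le1$, its expectations in the two states differ by at most $2T(\omega,\omega')$. In the state $\omega'$ we have $\E Y_N=\sum_k\E[w_k\mu_k]\le0$. It remains to bound from below $t=\E Y_N$ in the state $\omega$, to which all expectations now refer.

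Write $Y_k=S_k+M_k$, with
\begin{equation}
S_k=\sum_{j\le k}w_j\mu_j,\qquad M_k=\sum_{j\le k}w_j(\xi_j-\mu_j).
\end{equation}
Since $\mu_j\ge0$, we have $0\le S_k\le S_N$, and $\E S_N=t$. The increments of $M_k$ are orthogonal, so that
\begin{equation}
\E M_k^2=\sum_{j\le k}\E[w_j^2v_j]\le q\equiv\sum_{j\le N}\E[w_jv_j].
\end{equation}
Thus $\E|Y_k|\le t+\sqrt q$ for all $k$, which gives $\E w_k\ge1-t-\sqrt q$. Consequently
\begin{equation}
t=\sum_k\E[w_k\mu_k]\ge J(1-t-\sqrt q)+\gamma q .
\end{equation}
As $\gamma q-J\sqrt q\ge-J^2/(4\gamma)$, we obtain $(1+J)t\ge J-J^2/(4\gamma)$. $\blacksquare$

The last step shows why the test works. Large fluctuations shrink the later steps, but by hypothesis they bring enough additional drift to compensate.

{\em Proof of the lower bound in Theorem 1.} Let $\omega$ be admissible for $(R_k)$ and $\omega'$ for $(C_k)$. The case $\Lambda=0$ is trivial, and we distinguish two others.

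\noindent $i)$ Let $0<\Lambda\le9/20$. Choose $\kappa=2\Lambda/3<1/2$, take $Z_k$ from Lemma 1, and put
\begin{equation}
c_k=\max_{\sigma\in C_k}\Tr\sigma Z_k,\qquad X_k=\frac{Z_k-c_kI}{2\kappa}.
\end{equation}
The number $c_k$ lies between the extreme eigenvalues of $Z_k$, so $-I\le X_k\le I$. By construction, $\Tr\sigma X_k\le0$ on $C_k$.

For $\rho\in R_k$ we use the identity $Z=2I-Z^{-1}+(Z-I)^2Z^{-1}$, Eq.~(\ref{dual}), and $Z_k\le(1+2\kappa)I$. They give
\begin{align}
\Tr\rho Z_k-c_k&\ge2h_k(\kappa)+\Tr\rho(Z_k-I)^2Z_k^{-1}\nonumber\\
&\ge2h_k(\kappa)+\frac{\Var_\rho Z_k}{1+2\kappa}.
\end{align}
Dividing by $2\kappa$, we find
\begin{equation}
\Tr\rho X_k\ge\frac{h_k(\kappa)}\kappa+\gamma\Var_\rho X_k,\qquad\gamma=\frac{2\kappa}{1+2\kappa}.
\end{equation}

Measure each system in an eigenbasis of $X_k$, and let $\xi_k$ be the eigenvalue found. By admissibility, the state of system $k$ conditional on the earlier outcomes lies in $R_k$ for $\omega$, and in $C_k$ for $\omega'$. Lemma 2 therefore applies with any $\alpha_k\in[0,h_k(\kappa)/\kappa]$.

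Equation (\ref{kap}) gives $\sum_kh_k(\kappa)/\kappa\ge\Lambda-\kappa/2=2\Lambda/3$, so we can arrange that $J=2\Lambda/3$. With $\gamma=4\Lambda/(3+4\Lambda)$, Eq.~(\ref{test}) becomes
\begin{equation}
T(\omega,\omega')\ge\Lambda\,\frac{21-4\Lambda}{72+48\Lambda}\ge\frac\Lambda5 ,
\label{small}
\end{equation}
where the last inequality holds for $\Lambda\le33/68$, and hence in the present range.

\noindent $ii)$ Let $\Lambda>9/20$. Here the familiar fidelity argument for convex hypotheses suffices \cite{lecam,bhlp}. Let $F_k$ be the largest fidelity between $R_k$ and $C_k$. Choosing $\tau_k=\sigma_k$ in Eq.~(\ref{lam}) shows that $\Lambda^2\le2\sum_k(1-F_k)$.

Fix $\eta>0$. Equation (\ref{alb}) and the minimax theorem give operators $Z_k>0$ for which $a_k=\max_{R_k}\Tr\rho Z_k^{-1}$ and $c_k=\max_{C_k}\Tr\sigma Z_k$ obey $a_k+c_k\le2(F_k+\eta)$. Put $Z=\otimes_kZ_k$. Measuring in the eigenbases and conditioning successively, we get $\Tr\omega Z^{-1}\le\prod_ka_k$ and $\Tr\omega'Z\le\prod_kc_k$. Equation (\ref{alb}), optimized over the multiples of $Z$, now gives
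\begin{equation}
f(\omega,\omega')\le\prod_k\sqrt{a_kc_k}\le\prod_k(F_k+\eta).
\end{equation}
Letting $\eta\to0$, we have $f(\omega,\omega')\le e^{-\Lambda^2/2}$, and by Eq.~(\ref{fvg})
\begin{equation}
T(\omega,\omega')\ge1-e^{-\Lambda^2/2}\ge\frac{\Lambda^2}{2+\Lambda^2}.
\end{equation}
The function $\Lambda/(2+\Lambda^2)$ increases on $[0,1]$ and exceeds $1/5$ at $\Lambda=9/20$. For $\Lambda\ge1$ the last bound is at least $1/3$. This completes the proof. $\blacksquare$

Let us now return to $N$ identical systems. Since $b^2$ and $T$ are jointly convex, replacing $\rho_k$, $\tau_k$ and $\sigma_k$ by their averages over $k$ does not increase the expression in Eq.~(\ref{lam}). For a target $\rho$ and available states $\{\nu_i\}$, the quantity $\Lambda$ thus reduces to
\begin{equation}
\Lambda_N=\min_\tau\Big[\sqrt N\,b(\rho,\tau)+\frac N2D_{\{\nu_i\}}(\tau)\Big].
\label{lamN}
\end{equation}
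Writing $T_N=\frac12D_{\{\otimes_k\nu_{i_k}\}}(\rho^{\otimes N})$, we have proved that
\begin{equation}
\tfrac15\min\{1,\Lambda_N\}\le T_N\le\min\{1,\Lambda_N\}.
\label{iid}
\end{equation}
The upper bound is met by independent copies of the optimal single-copy approximation \emph{of the minimizing state $\tau$}, rather than of $\rho$.

For $M\le N$, comparing the two terms in Eq.~(\ref{lamN}) separately gives
\begin{equation}
\sqrt{N/M}\,\Lambda_M\le\Lambda_N\le(N/M)\,\Lambda_M .
\label{scale}
\end{equation}
Moreover, $\Lambda_1=T_1$, by $T\le b$ and the triangle inequality. Hence
\begin{equation}
\tfrac15\min\{1,\sqrt N\,T_1\}\le T_N\le\min\{1,NT_1\}.
\label{amp}
\end{equation}
No correlated preparation can make the error grow more slowly than $\sqrt N$ before it saturates. For two fixed classical products, a bound of this type is due to Kontorovich \cite{kont}. The linear rate occurs for $\rho=|0\rangle\langle0|$ and the single available state ${\rm diag}(1-\epsilon,\epsilon)$, where $T_N=1-(1-\epsilon)^N$. We show next that the Pauli set always gives the other extreme.

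\section{Pauli distance of many qubits}
The mixtures of the six Pauli eigenstates are the qubit states whose Bloch vectors fill the octahedron $|x|+|y|+|z|\le1$. For a state with Bloch vector $(x,y,z)$, let
\begin{equation}
\Delta=\max\{0,\,|x|+|y|+|z|-1\}.
\end{equation}
The single-copy Pauli distance of Refs.~\cite{sacchi,liang} is the Euclidean distance to the octahedron, and so it lies between $\Delta/\sqrt3$ and $\Delta$.

Consider arbitrary qubit states $\rho_1,\dots,\rho_N$, and put $\Vert\Delta\Vert=(\sum_k\Delta_k^2)^{1/2}$. Let $T_{\rm P}$ be the trace distance from $\otimes_k\rho_k$ to the mixtures of products of Pauli eigenstates. Let $T_{\rm S}$ be its distance to the larger set of mixtures of $N$-qubit stabilizer states. The latter distance is a measure of magic, studied for a few qubits in Ref.~\cite{junior}.

{\bf Theorem 2:} \emph{For all $N$ and all qubit states $\rho_k$,}
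\begin{equation}
\tfrac1{19}\min\{1,\Vert\Delta\Vert\}\le T_{\rm S}\le T_{\rm P}\le\min\{1,\Vert\Delta\Vert\}.
\label{pauli}
\end{equation}

For $N$ copies of one state, both distances are therefore of order $\min\{1,\sqrt N\Delta\}$, uniformly over the Bloch ball.

{\em Proof of the upper bound.} We approximate each qubit separately. If $\Delta=0$, the target is itself available. Otherwise, by the symmetries of the octahedron, we can restrict to $z\ge x\ge y\ge0$, and then $1/3<z<1$. We mix the $+1$ eigenstates of the three Pauli matrices with weights
\begin{equation}
p_z=z,\qquad p_x=\frac{(1-z)x}{x+y},\qquad p_y=\frac{(1-z)y}{x+y}.
\label{weights}
\end{equation}
The resulting state $\sigma$ has Bloch vector $(sx,sy,z)$, with $s=(1-z)/(x+y)<1$. We claim that
\begin{equation}
1-f(\rho,\sigma)^2\le\Delta^2 .
\label{claim}
\end{equation}
The upper bound in Eq.~(\ref{pauli}) then follows from Eq.~(\ref{prodfid}).

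Put $\ell=\sqrt{1-z^2}$, and define $0<\phi'<\phi\le\pi/2$ by $\ell\sin\phi=\sqrt{x^2+y^2}$ and $\sin\phi'=s\sin\phi$. For Bloch vectors $\mathbf r$ and $\mathbf r'$ one has \cite{hubner}
\begin{equation}
2f^2=1+\mathbf r\cdot\mathbf r'+\sqrt{(1-|\mathbf r|^2)(1-|\mathbf r'|^2)},
\end{equation}
which here gives $1-f^2=\ell^2\sin^2[(\phi-\phi')/2]$. With $g=(x+y)/\sqrt{x^2+y^2}\ge1$, we also have $\Delta=g\ell(\sin\phi-\sin\phi')$. Therefore
\begin{equation}
\Delta^2=K(1-f^2),\qquad K=2g^2[1+\cos(\phi+\phi')],
\end{equation}
and we must show that $K\ge1$.

Notice that $\cos(\phi+\phi')\ge-\sin\phi'=-u/g$, where $u=\sqrt{(1-z)/(1+z)}<3/4$. Thus $K\ge2g(g-u)$. There are three cases:

\noindent $i)$ if $z\ge3/5$, then $u\le1/2$, and $K\ge1$;

\noindent $ii)$ if $y\ge x/2$, then $g^2\ge9/5$, so $g>4/3$ and $K>14/9$;

\noindent $iii)$ if $z<3/5$ and $y<x/2$, then $\sin^2\phi<\frac54z^2/(1-z^2)<45/64<3/4$, so $\phi+\phi'<2\pi/3$ and $K>g^2\ge1$.

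This proves Eq.~(\ref{claim}). $\blacksquare$

{\em Proof of the lower bound.} Assume that $\Vert\Delta\Vert>0$. On each qubit, measure one of the three Pauli matrices, chosen uniformly at random, and record the choice and the outcome. Let $e_k=1$ if the outcome has the sign of the corresponding Bloch component of $\rho_k$, counting a zero component as positive. Let $e_k=0$ otherwise.

In the target state the records are independent, and $\Pr(e_k=1)=2/3+\Delta_k/6$ whenever $\Delta_k>0$.

Pauli measurements map stabilizer states to stabilizer states \cite{ag}. The one-qubit marginals of a stabilizer state are either Pauli eigenstates or maximally mixed. In any mixture of stabilizer states, the state of qubit $k$ conditional on the earlier record thus lies in the octahedron. The conditional probability of $e_k=1$ is then at most $2/3$.

We apply Lemma 2 with
\begin{equation}
\xi_k=\frac{\Delta_k}{\Vert\Delta\Vert}\,\frac{3e_k-2}2\in[-1,1].
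\end{equation}
For a mixture of stabilizer states, $\mu_k\le0$. For the target,
\begin{equation}
\mu_k=\frac{\Delta_k^2}{4\Vert\Delta\Vert},\qquad v_k\le\frac{\Delta_k^2}{2\Vert\Delta\Vert^2}.
\end{equation}
We can take $\gamma=\Vert\Delta\Vert/6$ and $\alpha_k=\Delta_k^2/(6\Vert\Delta\Vert)$, so that $J=\gamma$. Equation (\ref{test}) gives
\begin{equation}
T_{\rm S}\ge\frac{3\Vert\Delta\Vert}{8(6+\Vert\Delta\Vert)}\ge\frac3{56}\min\{1,\Vert\Delta\Vert\},
\end{equation}
and $3/56>1/19$. $\blacksquare$

The weights in Eq.~(\ref{weights}) do not depend on $N$. They dephase the qubit about its dominant axis until it reaches the octahedron.

In contrast, the optimal single-copy weights can be a poor choice for many copies. Take a pure target with Bloch vector $(x,0,z)$, where $x,z>0$. The unique closest point of the octahedron is $(x-\Delta/2,0,z-\Delta/2)$, and its squared fidelity with the target is $1-\Delta(1+\Delta)/4$. Projecting on the target gives
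\begin{equation}
T(\rho^{\otimes N},\sigma_{\rm opt}^{\otimes N})\ge1-e^{-N\Delta/4}.
\label{bad}
\end{equation}
For $N\ge3$ we can choose $\Delta=1/N$. The right-hand side then exceeds $1/5$, whereas the weights in Eq.~(\ref{weights}) give an error of at most $1/\sqrt N$.

\section{Conclusions}
We can now say how much is lost in each step of Eq.~(\ref{chain}). The first inequality, which measures the benefit of correlations, loses at most a factor of five. By Eq.~(\ref{small}), the bound on this factor tends to $24/7$ as the distance tends to zero. The second inequality loses at most $5\sqrt N$, since Eq.~(\ref{amp}) gives
\begin{equation}
T(\rho^{\otimes N},\sigma_{\rm opt}^{\otimes N})\le\min\{1,NT_1\}\le5\sqrt N\,T_N .
\end{equation}
The example of Eq.~(\ref{bad}) shows that it can lose $\sqrt N/5$, already for the Pauli set.

The formula also fixes how many copies can be imitated with a prescribed error $\delta<1/5$. Suppose that $T_1>0$, and let $n$ be the largest $N$ with $\Lambda_N\le\delta$, or zero if there is none. By Eqs.~(\ref{iid}) and (\ref{scale}), $T_N\le\delta$ for $N\le n$, and $T_N>\delta$ for $N\ge25(n+1)$.

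The intermediate state in Eq.~(\ref{lamN}) cannot be dispensed with. Let $\rho=|0\rangle\langle0|$ and $|\theta\rangle=\cos\theta|0\rangle+\sin\theta|1\rangle$. Let the only available state be $\nu=(1-\epsilon)|\theta\rangle\langle\theta|+\epsilon|\theta^\perp\rangle\langle\theta^\perp|$, with $\theta=1/N$ and $\epsilon=N^{-3/2}$. For large $N$, the choice $\tau=\rho$ gives a value of order one, and the choice $\tau=\nu$ gives at least $N^{-1/4}$. The choice $\tau=|\theta\rangle\langle\theta|$ gives at most $2N^{-1/2}$. Neither the trace distance nor the fidelity alone yields the right order.

Finally, our results are estimates up to constants. They do not give the exact distance, nor the exponent with which it approaches its maximum, and we do not claim that the factor five is optimal. In Eq.~(\ref{main}) it cannot be lowered below two. To see this, take singleton sets with $\rho_1=\sigma_2=|0\rangle\langle0|$ and $\rho_2=\sigma_1={\rm diag}(1-\epsilon,\epsilon)$, where $0<\epsilon\le1/8$. The distance is $\epsilon$. With $s_k=\langle1|\tau_k|1\rangle$, measuring in the computational basis shows that the expression in Eq.~(\ref{lam}) is at least
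\begin{equation*}
\Big(\sqrt{s_1/2}+|\epsilon-s_1|\Big)+\Big(|\sqrt\epsilon-\sqrt{s_2}|/\sqrt2+s_2\Big).
\end{equation*}
Each bracket is at least $\epsilon$, so $\Lambda\ge2\epsilon$. The largest possible value of $T_{\rm prod}/T_{\rm mix}$ exceeds one, by the numerical example of Ref.~\cite{sacchi}, and is at most five. Its exact value remains open.

\end{document}
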